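\documentclass[aip,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf r}
\newcommand{\bD}{\mathbf D}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title{Exact linear scaling path integral molecular dynamics for bosons and fictitious identical particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Path integral molecular dynamics (PIMD) treats bosons and fictitious identical particles through a recursive exchange potential. For $N$ particles with $P$ beads each, the best existing algorithms evaluate it in $O(N^2+PN)$ operations (J. Chem. Phys. 159, 154107 (2023); arXiv:2401.00274). In this paper, we replace the recursion by an explicit potential, which consists of the springs of distinguishable particles and $N-1$ pair terms. We prove that it gives exactly the same partition function and the same averages of all label-independent observables, for every interaction, temperature and exchange parameter $\xi$, and every $P\geq2$. The potential and all its forces cost $O(PN)$ operations, which is optimal, and no exchange cycle is truncated. We also obtain virial energy estimators, the fermion sign and derivatives with respect to $\xi$ at linear cost, and we treat periodic boxes and two-component Fermi systems. Finally, we prove that the equilibrium acceptance probability of an elementary exchange is never below that of the recursive potential. For the ideal gas in two and three dimensions it can be made larger by a factor of order $P$, up to logarithms.
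\end{abstract}

\maketitle

\section{Introduction}

The path integral turns a quantum system at finite temperature into a classical system of ring polymers \cite{Ceperley}. For identical particles, the polymers can be joined in $N!$ ways. Path integral Monte Carlo (PIMC) samples these permutations by discrete moves. Path integral molecular dynamics (PIMD) instead uses one smooth potential that accounts for all of them, and its forces must be computed at every time step.

Hirshberg, Rizzi and Parrinello \cite{HRP} found such a potential for bosons, defined by a recursion of cost $O(PN^3)$. Feldman and Hirshberg \cite{FH} lowered the cost to $O(N^2+PN)$. Xiong, Liu and Xiong \cite{XLX} extended the quadratic algorithm to fictitious identical particles and added a virial estimator of the same complexity. These particles carry a parameter $\xi$ that runs from bosons ($\xi=1$) to fermions ($\xi=-1$). Extrapolation from $\xi\geq0$ \cite{XX1,XX2} has allowed PIMC studies of up to a thousand electrons \cite{Dornheim1,Dornheim2}. Later work on PIMD added a rigorous treatment of periodic boundaries \cite{PBC}, a GPU implementation \cite{GPU}, a LAMMPS implementation \cite{LAMMPS} and a higher-order factorization \cite{SC}. All of these retain the $N^2$ term.

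We have two reasons to reconsider the recursion itself.

1. For short-range interactions, exchange is the only part of a PIMD step that grows faster than $N$. For 1024 noninteracting bosons, Ref.~\onlinecite{FH} reports a step about 16 times slower than for distinguishable particles. The GPU algorithm \cite{GPU} needs of order $N$ consecutive stages and $O(N^2)$ memory.

2. The recursion lets particles exchange at only one point of imaginary time. Two world lines that meet at any other time cannot be reconnected there.

Both restrictions can be removed. In its simplest form, our result is that the recursive potential may be replaced by
\begin{equation}
V_\xi=V_0-\frac1\beta\sum_{l=1}^{N-1}\ln\Big[1+\xi\,l\,
e^{-\beta m\omega_P^2\,\bD_l^{j_l}\cdot\bD_l^{j_l+1}}\Big],
\qquad \bD_l^j=\br_{l+1}^j-\br_l^j .
\label{simple}
\end{equation}
Here $\br_l^j$ is bead $j$ of particle $l$, with $\br_l^{P+1}=\br_l^1$, and $V_0$ is the spring energy of distinguishable particles with frequency $\omega_P=\sqrt P/\beta\hbar$. The index $j_l$ equals $P$ for odd $l$ and $P-1$ for even $l$. Equation (\ref{simple}) is not a pair approximation. It contains exchange cycles of every length with their exact weights.

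The ingredients are known. Keeping only representatives of each cycle type is the idea behind Refs.~\onlinecite{HRP,FH}. The weights $\xi l$ are those of the Feller coupling for random permutations \cite{Feller,ABT}, and they are implicit in the recursion. The cycles of a product of transpositions along a tree were described by D\'enes \cite{Denes}. The freedom to put a permutation on any time slice is standard in PIMC \cite{Ceperley}. For $N=2$, Eq.~(\ref{simple}) is the familiar two-particle potential \cite{Miura,Runeson}. The new step is to put neighboring transpositions on different slices, which makes the sum over representatives factorize completely.

The paper is arranged as follows. In Sec.~\ref{potential}, we state and prove the product formula and derive the forces. In Sec.~\ref{energy}, we give the energy estimators. In Sec.~\ref{fermions}, we consider the fermion sign and extrapolation in $\xi$. In Sec.~\ref{lattice}, we treat two-component fermions in a periodic potential. In Sec.~\ref{sampling}, we compare the sampling of exchange with that of the recursion. Sec.~\ref{summary} contains a summary and discussion. All results are analytical, and no simulations are reported.

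\section{The thermodynamics of fictitious identical particles with a local exchange potential}
\label{potential}

\subsection{The partition function and the product formula}

Consider $N$ particles of mass $m$ in $d$ dimensions, either in open space or in a periodic box of side $L$. The potential energy $V$ is any symmetric function of the $N$ positions for which the bosonic partition function is finite. We write $R$ for the set of all $NP$ beads, and
\[
U=\sum_{j=1}^PV(\br_1^j,\dots,\br_N^j),\qquad
\sigma^2=\frac{\beta\hbar^2}{mP}=\frac1{\beta m\omega_P^2}.
\]
A spring with extension $\br$ has the weight
\begin{equation}
K(\br)=(2\pi\sigma^2)^{-d/2}\sum_{\mathbf n}e^{-|\br+\mathbf nL|^2/2\sigma^2}.
\label{K}
\end{equation}
The sum runs over $\mathbf n\in\mathbb Z^d$ in the box, and has only the term $\mathbf n=0$ in open space.

Slices are counted modulo $P$, and \emph{link} $j$ is the interval between slices $j$ and $j+1$. A \emph{connection} is a sequence of permutations $\pi=(\pi_1,\dots,\pi_P)$. It joins bead $(l,j)$ to bead $(\pi_j(l),j+1)$, and has the weight
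\begin{equation}
W_\pi(R)=e^{-\beta U/P}\prod_{j=1}^P\prod_{l=1}^NK\big(\br_{\pi_j(l)}^{j+1}-\br_l^j\big).
\end{equation}
The springs form closed rings, one for each cycle of $\pi_P\cdots\pi_1$. A ring of $kP$ beads is said to have length $k$. We write $W_0$ for the weight when every $\pi_j$ is the identity.

A \emph{relabeling} renames bead $(l,j)$ as $(g_j(l),j)$, with an independent permutation $g_j$ on each slice, and carries the springs along. It replaces $\pi_j$ by $g_{j+1}\pi_jg_j^{-1}$. An observable $F(R,\pi)$ is \emph{label-free} if no relabeling changes it. Examples are the density, the structure factor, imaginary-time density correlations, the ring lengths and the winding number.

The usual path integral for fictitious identical particles puts the permutation on the last link. With $\pi^p=(1,\dots,1,p)$,
\begin{equation}
Z[F]=\frac1{N!}\sum_{p\in S_N}\xi^{N_p}\int F(R,\pi^p)\,W_{\pi^p}(R)\,dR ,
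\label{ZF}
\end{equation}
where $N_p$ is $N$ minus the number of cycles of $p$, and $0^0=1$. The partition function is $Z(\xi,\beta)=Z[1]$, and $\langle F\rangle_\xi=Z[F]/Z[1]$. We assume throughout that these integrals converge absolutely.

We now define the new representation. For $1\leq l<N$, call the pair of labels $(l,l+1)$ \emph{bond} $l$, and let $s_l$ be its transposition. Give each bond a nonempty set of links $J_l$ such that
\begin{equation}
J_l\cap J_{l+1}=\emptyset .
\label{disjoint}
\end{equation}
This is possible whenever $P\geq2$. The \emph{minimal} choice is $J_l=\{j_l\}$, as in Eq.~(\ref{simple}). In the \emph{all-link} choice, $J_l$ contains every $j\in\{1,\dots,P\}$ with the same parity as $l$. Define
\begin{equation}
X_l^j=\frac{K(\br_{l+1}^{j+1}-\br_l^j)\,K(\br_l^{j+1}-\br_{l+1}^j)}
{K(\br_l^{j+1}-\br_l^j)\,K(\br_{l+1}^{j+1}-\br_{l+1}^j)},
\qquad
t_l=\frac{l}{|J_l|}\sum_{j\in J_l}X_l^j .
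\label{t}
\end{equation}
In open space, expanding the four squares gives
\begin{equation}
X_l^j=e^{-\beta\Delta_l^j},\qquad \Delta_l^j=m\omega_P^2\,\bD_l^j\cdot\bD_l^{j+1}.
\label{Delta}
\end{equation}

A \emph{state} $a=(a_1,\dots,a_{N-1})$ assigns to each bond either $a_l=0$, in which case the bond is inactive, or a link $a_l\in J_l$ on which it exchanges. Its connection $\pi^a$ and its coefficient are
\begin{equation}
\pi_j^a=\prod_{l:\,a_l=j}s_l,\qquad
c_a(\xi)=\prod_{l:\,a_l\neq0}\frac{\xi\,l}{|J_l|}.
\end{equation}
By Eq.~(\ref{disjoint}), the transpositions in $\pi_j^a$ are disjoint.

\medskip
\noindent\textbf{Theorem 1.} \emph{For every $N$, every $P\geq2$, every complex $\xi$ and every label-free $F$,}
\begin{equation}
Z[F]=\frac1{N!}\sum_ac_a(\xi)\int F(R,\pi^a)\,W_{\pi^a}(R)\,dR .
\label{states}
\end{equation}
\emph{For every configuration $R$, the sum of the weights factorizes:}
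\begin{equation}
\sum_ac_a(\xi)\,W_{\pi^a}(R)=W_0(R)\prod_{l=1}^{N-1}\big(1+\xi t_l\big).
\label{product}
\end{equation}
\emph{In particular,}
\begin{equation}
Z(\xi,\beta)=\frac1{N!}\int W_0(R)\prod_{l=1}^{N-1}\big(1+\xi t_l\big)\,dR .
\label{Z}
\end{equation}

\subsection{Proof of the product formula}

We need three elementary lemmas.

\medskip
\noindent\textbf{Lemma 1.} \emph{For label-free $F$, the integral $I_F(\pi)=\int F(R,\pi)W_\pi(R)\,dR$ depends only on the ring lengths of $\pi$.}

\emph{Proof.} A relabeling permutes the integration variables. It preserves the product of spring weights, and it preserves $U$ because $V$ is symmetric. Hence it preserves $I_F$. Choose any $g_1$, and put $g_{j+1}=g_j\pi_j^{-1}$ for $j<P$. The relabeled connection is
\[
\big(1,\dots,1,\;g_1\pi_P\cdots\pi_1g_1^{-1}\big).
\]
As $g_1$ varies, the last entry runs through all permutations with the cycle lengths of $\pi_P\cdots\pi_1$. \hfill$\square$

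\medskip
Let $b\in\{0,1\}^{N-1}$ record which bonds are active. Cutting the sequence $1,\dots,N$ at every inactive bond divides it into \emph{blocks} of consecutive labels. Let $\lambda(b)$ be the multiset of block sizes, and let $\lambda(p)$ be the multiset of cycle lengths of a permutation $p$.

\medskip
\noindent\textbf{Lemma 2} (cf.\ Ref.~\onlinecite{Denes}). \emph{For every state $a$, the beads whose labels lie in a given block form exactly one ring of $\pi^a$.}

\emph{Proof.} The permutation $\pi_P^a\cdots\pi_1^a$ is a product, in some order, in which each active $s_l$ occurs once. Multiply the factors in one at a time. We claim that the cycles of each partial product are the blocks formed by the bonds used so far. This holds for the empty product. Just before $s_l$ is used, $l$ and $l+1$ lie in different blocks, and hence in different cycles. Multiplying by a transposition of two elements in different cycles merges these cycles and leaves the others unchanged. This proves the claim. Every $\pi_j^a$ maps each block to itself, so the ring of a block contains its beads on all slices. \hfill$\square$

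\medskip
\noindent\textbf{Lemma 3} (Feller coupling \cite{Feller,ABT}). \emph{For any function $f$,}
\begin{equation}
\sum_{p\in S_N}\xi^{N_p}f(\lambda(p))
=\sum_{b\in\{0,1\}^{N-1}}f(\lambda(b))\prod_{l=1}^{N-1}(\xi l)^{b_l}.
\label{Feller}
\end{equation}

\emph{Proof.} Use induction on $N$; the case $N=1$ is trivial. On the left, sort the terms by the length $k$ of the cycle containing $N$. There are $(N-1)(N-2)\cdots(N-k+1)$ such cycles, each with the factor $\xi^{k-1}$. What remains is a sum over the permutations of $N-k$ elements.

On the right, sort the terms by the size $k$ of the block containing $N$. Bonds $N-k+1,\dots,N-1$ are then active and give $\xi^{k-1}(N-1)(N-2)\cdots(N-k+1)$. If $k<N$, bond $N-k$ is inactive, and what remains is a free sum over $b_1,\dots,b_{N-k-1}$. The remaining sums on the two sides agree by the induction hypothesis, applied to $f(\,\cdot\cup\{k\})$. For $k=N$ both equal $f(\{N\})$. \hfill$\square$

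\medskip
\emph{Proof of Theorem 1.} By Lemma 1, we may write $I_F(\pi)=f(\lambda)$, where $\lambda$ lists the ring lengths. Then $N!\,Z[F]$ is the left side of Eq.~(\ref{Feller}). By Lemma 2, each of the $\prod_l|J_l|^{b_l}$ states with activity pattern $b$ has $I_F(\pi^a)=f(\lambda(b))$. Their coefficients $c_a(\xi)$ add up to $\prod_l(\xi l)^{b_l}$. Hence $\sum_ac_aI_F(\pi^a)$ is the right side of Eq.~(\ref{Feller}), which proves Eq.~(\ref{states}).

An active bond with $a_l=j$ changes only the two springs that leave beads $(l,j)$ and $(l+1,j)$, and it multiplies their weight by $X_l^j$. Two bonds can involve the same label only if they are adjacent, and adjacent bonds use different links by Eq.~(\ref{disjoint}). Thus no spring is changed twice, and
\begin{equation}
W_{\pi^a}=W_0\prod_{l:\,a_l\neq0}X_l^{a_l}.
\end{equation}
The sums over $a_1,\dots,a_{N-1}$ are now independent, and the sum over $a_l$ gives $1+\xi t_l$. This proves Eq.~(\ref{product}). Taking $F=1$ gives Eq.~(\ref{Z}). \hfill$\square$

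\medskip
As a check, take $N=4$, so that the bonds have weights $\xi$, $2\xi$ and $3\xi$. The cycle types $2{+}1{+}1$, $3{+}1$, $2{+}2$ and $4$ receive the coefficients $1+2+3=6$, $1\cdot2+2\cdot3=8$, $1\cdot3=3$ and $1\cdot2\cdot3=6$. These are the sizes of the corresponding classes of $S_4$.

Let us compare this with the recursion of Refs.~\onlinecite{HRP,FH,XLX},
\begin{equation}
e^{-\beta V_\xi^{[1,N]}}=\frac1N\sum_{k=1}^N\xi^{k-1}
e^{-\beta(E^{[N-k+1,N]}+V_\xi^{[1,N-k]})},\qquad V_\xi^{[1,0]}=0 .
\label{recursion}
\end{equation}
Here $E^{[u,v]}$ is the spring energy of the ring $u\to u+1\to\dots\to v\to u$, with all exchanges on link $P$. Unrolling Eq.~(\ref{recursion}) gives a sum over divisions into blocks, where a block of size $k$ with top label $v$ carries the factor $\xi^{k-1}/v$. The top labels are $N$ and the inactive $l$, so
\begin{equation}
\prod_{\rm blocks}\frac1v=\frac1{N!}\prod_{l:\,b_l=1}l .
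\label{tops}
\end{equation}
The recursion therefore gives each pattern $b$ the same coefficient as we do, and by Lemma 1 it has the same label-free averages. The difference lies in the spring that closes a ring. In Eq.~(\ref{recursion}), it joins the last label of a block to the first, so $N(N+1)/2$ different closing springs occur. In our representation, every spring joins equal or consecutive labels.

\subsection{The potential and the forces}

For $\xi\geq0$, the integrand of Eq.~(\ref{Z}) is positive. Up to a factor independent of $R$, it equals $e^{-\beta(V_\xi+U/P)}$ with
\begin{equation}
V_\xi=V_0-\frac1\beta\sum_{l=1}^{N-1}\ln(1+\xi t_l).
\label{V}
\end{equation}
Here $V_0$ is $-\beta^{-1}\sum_{l,j}\ln K(\br_l^{j+1}-\br_l^j)$ up to a constant. In open space we take $V_0=\frac12m\omega_P^2\sum_{l,j}|\br_l^{j+1}-\br_l^j|^2$. The minimal choice of $J_l$ then gives Eq.~(\ref{simple}).

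Consider the joint distribution of $(R,a)$ with density proportional to $c_a(\xi)W_{\pi^a}(R)$. Its marginal in $R$ is the one sampled by PIMD with Eq.~(\ref{V}). Given $R$, the variables $a_l$ are \emph{independent}, with
\begin{equation}
\Pr(a_l=j\,|\,R)=\nu_l^j=\frac{\xi\,l\,X_l^j}{|J_l|\,(1+\xi t_l)}\quad(j\in J_l),
\qquad
\Pr(a_l=0\,|\,R)=\frac1{1+\xi t_l}.
\label{nu}
\end{equation}
A label-free observable that depends only on $R$ can be averaged directly along the trajectory. For one that depends on the world lines, such as the winding number, we draw $a$ from Eq.~(\ref{nu}) and evaluate it on $\pi^a$. Both procedures are exact by Theorem 1.

On link $j$, label $l$ has at most one exchange partner $l(j)$. Denote the probability of that exchange by $q_l^j$:
\[
(l(j),q_l^j)=
\begin{cases}
(l+1,\ \nu_l^j),& j\in J_l,\\
(l-1,\ \nu_{l-1}^j),& j\in J_{l-1},\\
(l,\ 0),&\text{otherwise},
\end{cases}
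\]
with $J_0=J_N=\emptyset$. Put $\mathbf g(\br)=-\beta^{-1}\nabla\ln K(\br)$, which equals $m\omega_P^2\br$ in open space. Differentiating Eq.~(\ref{V}) gives $\nabla V_\xi=\nabla V_0-\beta^{-1}\sum_{l,j}\nu_l^j\nabla\ln X_l^j$, that is,
\begin{align}
\nabla_{\br_l^j}V_\xi={}&(1-q_l^j)\,\mathbf g(\br_l^j-\br_l^{j+1})
+q_l^j\,\mathbf g(\br_l^j-\br_{l(j)}^{j+1})\nonumber\\
&+(1-q_l^{j-1})\,\mathbf g(\br_l^j-\br_l^{j-1})
+q_l^{j-1}\,\mathbf g(\br_l^j-\br_{l(j-1)}^{j-1}).
\label{force}
\end{align}

One evaluation of the forces consists of computing the $X_l^j$, forming the $t_l$ and $\nu_l^j$, and applying Eq.~(\ref{force}). The sums should be formed from the logarithms $\ln X_l^j$ to avoid overflow. Since Eq.~(\ref{disjoint}) implies $\sum_l|J_l|\leq NP/2$, we obtain the following.

\medskip
\noindent\textbf{Corollary.} \emph{For every configuration, $V_\xi$ and all its forces are obtained from at most $2NP$ spring weights and their gradients, with $O(PN)$ operations and $O(PN)$ memory. The spring force on particle $l$ depends only on particles $l-1$, $l$ and $l+1$. All forces can be computed in parallel in $O(\log P)$ stages, independently of $N$.}

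\medskip
The operation count is optimal, because there are $dNP$ force components to produce. As in Refs.~\onlinecite{FH,XLX}, it excludes the physical interaction $U$, whose cost does not depend on the statistics. In a box, the sum in Eq.~(\ref{K}) factorizes over the axes. With $\mathcal W$ images per axis, the cost is $O(\mathcal WPN)$, compared with $O(\mathcal W(N^2+PN))$ in Ref.~\onlinecite{PBC}.

The proof of Theorem 1 used only the positivity of $K$ and the symmetry of $U$ within each slice. It therefore also covers slice-dependent potentials, such as that of the Suzuki--Chin factorization \cite{SC}.

\section{The energy estimators}
\label{energy}

The energy is $E=-\partial_\beta\ln Z$. In this section we take $V$ to be smooth, with growth mild enough to allow differentiation under the integral and integration by parts. Equation (\ref{Z}) gives the thermodynamic estimator
\begin{equation}
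\epsilon_T=\frac UP-\sum_{l,j}\partial_\beta\ln K(\br_l^{j+1}-\br_l^j)
-\sum_l\sum_{j\in J_l}\nu_l^j\,\partial_\beta\ln X_l^j .
\label{thermo}
\end{equation}
In open space it reads $\epsilon_T=dNP/2\beta+U/P-V_0-\sum_{l,j}\nu_l^j\Delta_l^j$.

We next derive the counterpart, in open space, of the virial estimator \cite{Herman} of Ref.~\onlinecite{XLX}. Let $E_a$ be the spring energy of state $a$, and define the vector field $\mathbf Y_l^j=\br_l^j-\br_l^1$. Its divergence is $dN(P-1)$. Integration by parts shows that
\begin{equation}
\tfrac12\,\mathbf Y\cdot\nabla(E_a+U/P)-\frac{dN(P-1)}{2\beta}
\label{zero}
\end{equation}
has zero mean in each state. Across a spring from $(l,j)$ to $(l',j+1)$, the change of $\mathbf Y$ is the extension of the spring minus $\br_{l'}^1-\br_l^1$. The last term vanishes for unexchanged springs. Adding the two exchanged springs of each active bond, we find
\[
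\mathbf Y\cdot\nabla E_a=2E_a-m\omega_P^2\sum_{l:\,a_l\neq0}
(\bD_l^{a_l}+\bD_l^{a_l+1})\cdot\bD_l^1 .
\]
Now add Eq.~(\ref{zero}) to $dNP/2\beta+U/P-E_a$, and average over $a$ at fixed $R$. The result is
\begin{equation}
\epsilon_V=\frac{dN}{2\beta}+\frac UP
+\frac1{2P}\sum_{l,j}(\br_l^j-\br_l^1)\cdot\nabla_{\br_l^j}U
-\frac{m\omega_P^2}2\sum_l\sum_{j\in J_l}\nu_l^j(\bD_l^j+\bD_l^{j+1})\cdot\bD_l^1 .
\label{virial}
\end{equation}
The last sum takes the place of the $O(N^2)$ recursion for the exchange term in Ref.~\onlinecite{XLX}.

A second virial estimator holds also in a periodic box, and avoids the large factor $m\omega_P^2$. It is of the type used in PIMC \cite{Ceperley,Spada}. Draw $a$ from Eq.~(\ref{nu}). In a box, also draw the image $\mathbf n$ of each spring in proportion to its term in Eq.~(\ref{K}). Follow the world line from bead $(l,1)$ through $P$ links, and let $\bx_l^1,\dots,\bx_l^{P+1}$ be its unwrapped positions. Define
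\[
\mathbf u_l=\bx_l^{P+1}-\bx_l^1,\qquad
\mathbf y_l^j=\bx_l^j-\bx_l^1-\frac{j-1}P\,\mathbf u_l .
\]
Then $E=\langle\epsilon_B\rangle$, where
\begin{equation}
\epsilon_B=\frac{dN}{2\beta}-\frac m{2\beta^2\hbar^2}\sum_l|\mathbf u_l|^2+\frac UP
+\frac1{2P}\sum_{l,j}\mathbf y_l^j\cdot\nabla_{\bx_l^j}U .
\label{bridge}
\end{equation}
To see this, start from Eq.~(\ref{ZF}). The $P$ Gaussian factors along one world line multiply to
\[
\Big(\frac m{2\pi\beta\hbar^2}\Big)^{d/2}e^{-m|\mathbf u_l|^2/2\beta\hbar^2}
\]
times the normalized density of a discrete Brownian bridge $\mathbf y_l$, whose covariance is proportional to $\beta$. Differentiating at fixed $\bx_l^1$, $\mathbf u_l$ and $\mathbf y_l/\sqrt\beta$ gives Eq.~(\ref{bridge}). This expression is label-free, so Theorem 1 allows us to evaluate it on $\pi^a$.

In a box with bounded $V$ and $\nabla V$, and for $\xi\geq0$, the variance of $\epsilon_B$ is bounded uniformly in $P$. Indeed, the normalized distribution is at most $e^{2\beta\sup|V|}$ times that of the ideal gas. In the ideal gas, the distribution of the $\mathbf u_l$ does not depend on $P$, and $\langle|\mathbf y_l^j|^2\rangle\leq d\beta\hbar^2/4m$. Each of the three estimators costs $O(PN)$ once the interaction forces are known.

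\section{General considerations for the simulation of fermion systems}
\label{fermions}

\subsection{The fermion sign}

A simulation at $\xi_0>0$ can be reweighted to any $\xi$, as was done for the recursive potential in Ref.~\onlinecite{HIP}. By Eq.~(\ref{Z}), the reweighting factor is $\prod_l(1+\xi t_l)/(1+\xi_0t_l)$. In particular,
\begin{equation}
\frac{Z(-1,\beta)}{Z(1,\beta)}=\langle S\rangle_{\xi=1},\qquad
S=\prod_{l=1}^{N-1}\frac{1-t_l}{1+t_l}.
\end{equation}
Since $|S|\leq1$, its variance is at most $1-\langle S\rangle^2$, the variance of the sign in direct PIMC. The mean $\langle S\rangle$ is fixed by the physical system. Our algorithm therefore makes each sample cheaper, but does not remove the sign problem.

\subsection{Isothermal extrapolation and constant energy semi-extrapolation}

Both extrapolation schemes \cite{XX1,XX2} take the energies at $\xi\geq0$ as their input. Theorem 1 leaves these energies unchanged, so the schemes can be used as before. Their accuracy is a separate question, which has been related to the zeros of $Z$ in the complex $\xi$ plane \cite{He}.

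The product form also supplies the $\xi$ dependence from a single run, which is available in PIMC by reweighting \cite{Reweight}. The estimators (\ref{thermo}) and (\ref{virial}) are averages, at fixed $R$, of quantities of the form $O=O_0(R)+\sum_{l:\,a_l\neq0}O_l^{a_l}(R)$. Their derivations hold state by state, and hence for every $\xi$. For such a quantity, put
\begin{equation}
o_l=\frac l{|J_l|}\sum_{j\in J_l}X_l^jO_l^j,\qquad
\mathcal G(\xi,\eta)=(1+\eta O_0)\prod_{l=1}^{N-1}
\frac{1+\xi t_l+\eta\,\xi\,o_l}{1+\xi_0t_l}.
\end{equation}
Summing over the $a_l$ as in Eq.~(\ref{product}) gives, whenever $Z(\xi,\beta)\neq0$,
\begin{equation}
\langle O\rangle_\xi=
\frac{\langle\partial_\eta\mathcal G(\xi,0)\rangle_{\xi_0}}{\langle\mathcal G(\xi,0)\rangle_{\xi_0}} .
\end{equation}
Each factor of $\mathcal G$ has degree one in $\xi-\xi_0$. We multiply the factors while keeping first order in $\eta$ and order $M$ in $\xi-\xi_0$. This yields the estimators for the first $M$ derivatives of $E(\xi,T)$ with respect to $\xi$ in $O(PN+MN)$ operations per configuration.

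\section{Two-component Fermi systems in a two-dimensional periodic potential}
\label{lattice}

The application in Ref.~\onlinecite{XLX} concerns $N_\uparrow+N_\downarrow$ particles in a periodic $L\times L$ box. They move in the potential $h[\cos^2(\pi x)+\cos^2(\pi y)]$, and opposite spins repel through a short-range Gaussian.

Permutations and relabelings now act within each component, and $V$ is symmetric under both groups. Lemma 1 is unchanged, and Lemmas 2 and 3 apply to each component in turn. Hence
\begin{equation}
Z(\xi,\beta)=\frac1{N_\uparrow!\,N_\downarrow!}\int W_0(R)
\prod_{l=1}^{N_\uparrow-1}(1+\xi t_l^\uparrow)
\prod_{l=1}^{N_\downarrow-1}(1+\xi t_l^\downarrow)\,dR ,
\end{equation}
where the labels start from 1 in each component, and $K$ is the periodic weight (\ref{K}). The forces are given by Eq.~(\ref{force}) for each component, and the energy by Eq.~(\ref{bridge}). The same argument covers any number of components, with different masses and different $\xi$.

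The saving can be counted directly. For $N_\uparrow=10^4$, the recursion involves about $5\times10^7$ closing springs for this component. The minimal choice of $J_l$ involves about $2\times10^4$ springs beyond those of distinguishable particles. If the repulsion is given a finite range and the number of neighbors per bead stays bounded, cell lists evaluate $U$ in $O(PN)$ operations. The entire time step is then linear in $N$.

\section{General strategies for sampling exchange in larger systems}
\label{sampling}

Our potential has the same equilibrium averages as the recursive one, but it generates different trajectories. We should therefore ask whether the cheaper step makes exchange harder to sample. Throughout this section, $\xi>0$ and there is one component.

\subsection{Stiffness of the springs}

Up to a constant, $V_\xi=-\beta^{-1}\ln\sum_\alpha c_\alpha e^{-\beta E_\alpha}$, where $\alpha$ runs over states and images and $c_\alpha>0$. Differentiating twice gives
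\begin{equation}
\nabla^2V_\xi=\overline{\nabla^2E_\alpha}-\beta\,{\rm Cov}(\nabla E_\alpha)\;\leq\;4m\omega_P^2
\end{equation}
as an inequality of matrices. The bar and the covariance refer to the distribution of $\alpha$ at fixed $R$. The bound holds because each bead belongs to two springs and $|\mathbf v-\mathbf v'|^2\leq2|\mathbf v|^2+2|\mathbf v'|^2$. Thus the large factors $\xi l$ create no vibration faster than the bound $2\omega_P$ for distinguishable ring polymers.

\subsection{Changing the exchange partners}

As in the recursion, only blocks of consecutive labels are joined. The labels can be renewed by the following move, which is a random version of the map to representative permutations in Ref.~\onlinecite{FH}. It costs $O(PN)$ and is never rejected.

1. Draw $a$ from Eq.~(\ref{nu}) and erase all labels. This leaves a set of rings $\Gamma$. Put $N'=N$.

2. Choose uniformly one of the $N'$ unlabeled beads on slice 1, and let $k$ be the length of its ring. Assign the block $N'-k+1,\dots,N'$ to this ring, and give the chosen bead the label $N'$. For each bond inside the block, draw $a'_l$ uniformly from $J_l$. Bonds between blocks are inactive. Label the other beads by following $\pi^{a'}$ around the ring, which is possible by Lemma 2.

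3. Replace $N'$ by $N'-k$, and repeat step 2 until $N'=0$. Velocities stay with their beads.

This move preserves the equilibrium distribution. For almost every $R$ the beads are distinct, so the labeled versions $(R',a')$ of $\Gamma$ correspond one to one to the sequences of choices above. By Eq.~(\ref{tops}), such a sequence has probability $c_{a'}(1)/N!$. In equilibrium, $(R',a')$ has density proportional to $c_{a'}(1)\,\xi^nW_{\pi^{a'}}(R')$, where $n$ is $N$ minus the number of rings. The factor $\xi^nW_{\pi^{a'}}$ depends only on $\Gamma$, and relabelings preserve volume. The move therefore draws $(R',a')$ from its exact conditional distribution given $\Gamma$.

By Theorem 1, $\Gamma$ has the same distribution as in PIMC. Any PIMC update that preserves this distribution may thus be inserted between steps 1 and 2.

\subsection{Acceptance of an elementary exchange}

Suppose that bond $l$ is inactive, and that we try to activate it at fixed $R$. The Metropolis acceptance probability is $\min(1,\xi t_l)$. Define the equilibrium average
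\begin{equation}
A_l=\big\langle\mathbf 1_{a_l=0}\,\min(1,\xi t_l)\big\rangle .
\end{equation}
By Eq.~(\ref{nu}), this is also the average of the smaller of $\Pr(a_l=0|R)$ and $\Pr(a_l\neq0|R)$. It measures the overlap between the sectors with and without that exchange.

In the recursion (\ref{recursion}), activating bond $l$ joins the rings of the blocks that end at $l$ and begin at $l+1$, by exchanging the ends of their closing springs. The weight changes by $\xi lX^{\rm rec}$, where $X^{\rm rec}$ is the ratio (\ref{t}) formed from those two springs. The corresponding average in the recursive ensemble is
\begin{equation}
A_l^{\rm rec}=\big\langle\mathbf 1_{b_l=0}\,\min(1,\xi lX^{\rm rec})\big\rangle_{\rm rec}.
\end{equation}

\noindent\textbf{Theorem 2.} \emph{(i) For every interaction, $A_l\geq A_l^{\rm rec}$, with equality if $|J_l|=1$.}

\emph{(ii) For the ideal gas in a periodic box with $L^2\geq\beta\hbar^2/m$, and for every bond with $\xi l\geq|J_l|$,}
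\begin{equation}
\frac{A_l}{A_l^{\rm rec}}\geq
\frac{c_d\,|J_l|}{\gamma_d(|J_l|)\,(2+\ln\xi l)^{d/2}},
\qquad \gamma_d(n)=\sum_{i=1}^ni^{-d/2},
\label{gain}
\end{equation}
\emph{where $c_d>0$ depends only on $d$.}

\medskip
For the all-link choice, $|J_l|$ is about $P/2$, and (ii) applies to all but about $P/2\xi$ of the bonds. Apart from the factor $(2+\ln\xi l)^{d/2}$, the gain is of order $P$ in three dimensions, $P/\ln P$ in two, and $\sqrt P$ in one.

\medskip
\emph{Proof of (i).} By Lemmas 1 and 2 and Eq.~(\ref{tops}), the pattern $b$ has the same distribution in both ensembles. Fix $b$ with $b_l=0$, a state $a$ with this pattern, and a link $j\in J_l$. By Eq.~(\ref{disjoint}), the springs leaving $(l,j)$ and $(l+1,j)$ are unexchanged. They lie on the rings of the two blocks next to bond $l$.

Shift the slices cyclically so that link $j$ becomes link $P$. Then relabel so that the connection becomes that of the recursion for $b$. Each ring can be labeled starting from any of its beads on slice 1, so the two marked springs can be made the closing springs of their blocks. Both operations preserve the weight and the volume element. Hence $X_l^j$ given $a$ has the same distribution as $X^{\rm rec}$ given $b$. Since $\min(1,\cdot)$ is concave,
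\[
\min(1,\xi t_l)\geq\frac1{|J_l|}\sum_{j\in J_l}\min(1,\xi lX_l^j),
\]
with equality if $|J_l|=1$. Averaging proves (i).

\medskip
\emph{Proof of (ii).} We again condition on a state with $a_l=0$. Below, $c$ and $C$ denote positive constants that depend only on $d$, and distances are measured on the torus. The two rings next to bond $l$ are independent, and the distribution of each is translation invariant.

Let $K_n$ be the weight (\ref{K}) with $\sigma^2$ replaced by $n\sigma^2$. Its Fourier series shows that $K_n(\br)\leq K_n(0)$ and that $K_n(0)$ decreases with $n$. Its image sum shows that $n^{d/2}K_n(0)$ increases with $n$. For $n\leq P$ we have $n\sigma^2\leq L^2$, and hence $K_n(0)\leq C(n\sigma^2)^{-d/2}$. On a ring of $Q$ springs, the displacement across $i\leq Q/2$ consecutive springs therefore has the density
\begin{equation}
\frac{K_i(\br)K_{Q-i}(\br)}{K_Q(0)}\leq2^{d/2}K_i(\br).
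\label{density}
\end{equation}

For $j\in J_l$, let $\boldsymbol\delta$ and $\boldsymbol\delta'$ be the extensions of the springs leaving $(l,j)$ and $(l+1,j)$. Then
\[
X_l^j=\frac{K(\bD_l^j+\boldsymbol\delta')\,K(\bD_l^j-\boldsymbol\delta)}
{K(\boldsymbol\delta)\,K(\boldsymbol\delta')}.
\]
The vectors $\bD_l^j$, $\boldsymbol\delta$ and $\boldsymbol\delta'$ are independent, and $\bD_l^j$ is uniform in the box.

We first bound a single link from above. For $0<s\leq1/2$, we have $\min(1,z)\leq z^s$. Apply the Cauchy--Schwarz inequality to the integral over $\bD_l^j$, and Eq.~(\ref{density}) with $i=1$ to the two extensions. This gives
\[
\langle\min(1,\xi lX_l^j)\rangle\leq
(\xi l)^s\,2^dL^{-d}\int K^{2s}\,\Big(\int K^{1-s}\Big)^2 .
\]
For $0<\theta\leq1$, subadditivity of $z^\theta$ gives $\int K^\theta\leq(2\pi\sigma^2)^{d(1-\theta)/2}\theta^{-d/2}$. Choosing $s=1/(2+\ln\xi l)$, so that $(\xi l)^s\leq e$, we find
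\begin{equation}
\langle\min(1,\xi lX_l^j)\rangle\leq C(\sigma/L)^d(2+\ln\xi l)^{d/2}.
\label{upper}
\end{equation}
By the proof of (i), the same bound holds for $X^{\rm rec}$.

We now bound the sum over links from below. By Eq.~(\ref{density}) and Chebyshev's inequality, there is a $\kappa$, depending only on $d$, such that each extension is at most $\kappa\sigma$ with probability at least $1/2$. Let $B_j$ be the event that $|\bD_l^j|\leq\sigma/2$ and that both extensions on link $j$ are at most $\kappa\sigma$. Then
\[
c(\sigma/L)^d\leq\Pr(B_j)\leq C(\sigma/L)^d .
\]
On $B_j$, the two weights in the numerator of $X_l^j$ are at least $c\sigma^{-d}$, and those in the denominator are at most $C\sigma^{-d}$. Thus $X_l^j\geq c$. Because $\xi l\geq|J_l|$, we have $\xi t_l\geq c$ as soon as one $B_j$ occurs.

Let $j\neq j'$ in $J_l$ have cyclic distance $i$. The beads $(l,j)$ and $(l,j')$ lie on the same ring, at least $i$ springs apart in either direction. By Eq.~(\ref{density}) and the monotonicity of $K_n(0)$, their separation has density at most $C(i\sigma^2)^{-d/2}$. The same bound holds for $\bD_l^{j'}-\bD_l^j$, since the other ring adds an independent vector. Translating one ring shows that this difference is independent of $\bD_l^j$. On $B_j\cap B_{j'}$ it has length at most $\sigma$, so
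\[
\Pr(B_j\cap B_{j'})\leq C(\sigma/L)^d\,i^{-d/2}.
\]
For each $j$, at most two links $j'$ lie at any given distance. The Cauchy--Schwarz inequality now yields
\begin{equation}
\Pr\Big(\bigcup_{j\in J_l}B_j\Big)\geq
\frac{\big(\sum_j\Pr(B_j)\big)^2}{\sum_{j,j'}\Pr(B_j\cap B_{j'})}
\geq c\,(\sigma/L)^d\,\frac{|J_l|}{\gamma_d(|J_l|)} .
\label{lower}
\end{equation}
Thus $\langle\min(1,\xi t_l)\rangle$ is at least a constant times the right side of Eq.~(\ref{lower}). This bound and Eq.~(\ref{upper}) are uniform in the state, and the event $b_l=0$ has the same probability in both ensembles. Their ratio gives Eq.~(\ref{gain}). \hfill$\square$

\section{Summary and discussion}
\label{summary}

We have shown that the exchange of $N$ bosons or fictitious identical particles is described exactly by $N-1$ explicit pair terms. This reduces the cost of the exchange potential, its forces and the virial estimator from $O(N^2+PN)$ to the optimal $O(PN)$. The result holds for any symmetric interaction, in open space and in periodic boxes, and for several components. No recursion over the particles remains, so the forces can be computed for all particles at once. Exchange can also be spread over all time slices at the same order of cost. This never lowers the acceptance of an elementary exchange, and for the ideal gas it raises the acceptance as stated in Eq.~(\ref{gain}).

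The result has two limits.

1. The complexity refers to one time step. Theorem 2 compares equilibrium overlaps, and it does not bound the autocorrelation time of molecular dynamics. Numerical tests are needed to find the gain per independent sample, the best sets $J_l$, and the best frequency of relabeling.

2. For fermions, the average sign and the systematic error of extrapolation in $\xi$ are the same as before. What changes is the cost of generating the data at $\xi\geq0$, which now scales as it does for distinguishable particles.

\end{document}
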